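# The Goulden–Yong theorem from a conserved sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goulden and Yong found a bijection between labelled trees and factorizations of the cycle $(1\,2\,\dots\,n)$ into $n-1$ transpositions. Under it, the differences of the transpositions match the sizes of the pieces into which the edges cut the tree. We give a short, self-contained proof of their theorem, based on one observation: if the vertices of a tree exchange numbers along its edges, the total on one side of an edge changes only when that edge is used. This gives both the matching of the statistics and the invertibility of the map.

## 1. The theorem

Let $[n]=\{1,\dots,n\}$ and $c=(1\,2\,\dots\,n)$. Let $\mathcal F_n$ be the set of sequences

$$F=\big((s_1\ t_1),\dots,(s_{n-1}\ t_{n-1})\big),\qquad s_i<t_i,$$

of transpositions of $[n]$ whose product is $c$. We let the first factor act first. The opposite convention, used in [GY], only reverses each sequence, which does not affect the distribution $\delta$ defined next. The symbol $\circ$ denotes ordinary composition of functions.

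The *difference index* of $(s\ t)$, $s<t$, is $\min\{t-s,\,n-t+s\}$. Put $\delta(F)=(d_1,d_2,\dots)$, where $d_j$ is the number of factors of $F$ with difference index $j$.

Let $\mathcal T_n$ be the set of trees with vertex set $[n]$. The *edge-deletion index* of an edge is the smaller of the sizes of the two components left by deleting it. Let $\varepsilon(T)$ be the sequence whose $j$th term is the number of edges of $T$ with edge-deletion index $j$.

We root every $T\in\mathcal T_n$ at $n$. For $i<n$, let $e_i$ be the edge joining $i$ to its parent $p(i)$, and let $D_i$ consist of $i$ and its descendants. Then $e_i$ is the only edge with exactly one end in $D_i$, and its edge-deletion index is $\min\{|D_i|,\,n-|D_i|\}$.

**Theorem.** *For every $n\ge1$ there is a bijection $\phi:\mathcal F_n\to\mathcal T_n$ such that, in the tree $\phi(F)$,*

$$|D_i|=t_i-s_i\qquad(1\le i\le n-1).$$

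*In particular, $\delta(F)=\varepsilon(\phi(F))$.*

The existence of a bijection carrying $\delta$ to $\varepsilon$ is Theorem 1.1 of Goulden and Yong [GY]. The factor-by-factor form is implicit in their construction.

## 2. Earlier proofs, and what is new

Dénes [D] proved that a product of $n-1$ transpositions of $[n]$ is an $n$-cycle exactly when the transpositions form a tree, and deduced that $|\mathcal F_n|=|\mathcal T_n|$. Moszkowski [M] and Goulden and Pepper [GP] gave bijections, but these do not carry $\delta$ to $\varepsilon$. I know of two routes to the refined theorem.

**Planar duality.** Goulden and Yong [GY] draw the factors as chords of a circle. A join–cut analysis determines the cyclic order within the cycles of the partial products. They deduce that the chords form a noncrossing tree with monotone labels around each point, describe the regions, and prove a converse. They then take the planar dual, and invert this step using the uniqueness of a suitable plane embedding.

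**Duality of transposition sequences.** Apostolakis and Ojakian [AO] remove the topology. They define the "mind–body dual" of a sequence of transpositions, and prove that it is an involution and inverts the product. They quote Dénes's theorem, obtain a bijection by composing the dual with a relabelling, and then prove the statement about indices separately [AO, §6]. Apostolakis [A] and Chen and Igusa [CI] develop this duality through the braid group action, and [CI] contains short algebraic proofs of the two properties of the dual. Even at its shortest, this route has four components: Dénes's theorem, the duality, the relabelling bijection, and the comparison of indices.

**What is new** here is the proof. We treat the permuted symbols as integers and add them. This gives one identity, (1) below, which is used twice.

* Applied to the numbers $1,\dots,n$, it reads $t_i-s_i=|D_i|$. This is the entire comparison of indices.
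* Applied to zeros and ones, it shows that a certain permutation is an $n$-cycle. The unique preimage of a tree is read off from that cycle.

The proof needs no join–cut analysis, cyclic orders, embeddings, trails, or theory of dual factorizations. It quotes neither Dénes's theorem nor Cayley's formula. Beyond the definitions, it uses only that a connected multigraph with $n$ vertices and $n-1$ edges is a tree.

I do not claim the map itself as new. Recording who makes each swap, rather than what is swapped, is the mind–body idea of [AO], where the resulting bijection is identified with that of [GY]. Sliding edge labels away from a root comes from Moszkowski's bijection, as described in [GY, §3]. The argument with zeros and ones is an elementary form of the fixed-space argument for products of reflections in linearly independent roots, familiar from Carter's lemma [C]. To my knowledge, a conserved sum has not previously been used to prove the Goulden–Yong theorem.

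## 3. The proof

The *game on a tree* $T\in\mathcal T_n$ is played as follows. Each vertex $v$ is dealt an integer $x(v)$. At step $i$, for $i=1,\dots,n-1$ in turn, the two ends of $e_i$ exchange their numbers. At the end, $v$ holds $x(w(v))$, where

$$w=(1\ \,p(1))\circ(2\ \,p(2))\circ\dots\circ(n-1\ \ p(n-1))$$

depends only on $T$.

**Lemma.** *Suppose that at step $i$ the vertex $i$ gives away $a_i$ and receives $b_i$. Then*

$$b_i-a_i=\sum_{v\in D_i}\big(x(w(v))-x(v)\big).\tag{1}$$

*Proof.* The right side is the change, over the whole game, in the total held by $D_i$. Only step $i$ can change this total, because $e_i$ is the only edge with exactly one end in $D_i$. That step changes it by $b_i-a_i$. ∎

*Proof of the Theorem.*

**(a) The map.** Let $F\in\mathcal F_n$. Deal the numbers $1,\dots,n$ to $n$ unnamed players, one each, and call the player dealt $n$ the root. For $i=1,\dots,n-1$ in turn, let the current holders of $s_i$ and $t_i$ exchange them, and join these two players by an edge $e_i$. Since the product of $F$ is $c$, the player dealt $k$ ends with $c(k)$.

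The set of numbers held by a connected component of the resulting multigraph never changes. It is therefore invariant under $c$, and so is all of $[n]$. Thus the multigraph is connected. Having $n-1$ edges, it is a tree.

Give the root the name $n$, and give the end of $e_i$ farther from the root the name $i$. This defines $\phi(F)\in\mathcal T_n$. The exchanges just made are exactly those of the game on $\phi(F)$.

**(b) The statistic.** Every vertex other than the root ends with one more than it was dealt, and the root is not in $D_i$. So (1) reads $b_i-a_i=|D_i|$. Since $\{a_i,b_i\}=\{s_i,t_i\}$ and $s_i<t_i$, we get $t_i-s_i=|D_i|$.

**(c) The inverse.** Fix $T\in\mathcal T_n$. We first show that $w$ is an $n$-cycle. Deal $1$ to the vertices of one cycle of $w$, and $0$ to all the others. Then $x\circ w=x$, so (1) gives $a_i=b_i$ for every $i$. Hence no vertex ever changes its number, and $x(i)=a_i=b_i=x(p(i))$ for every $i<n$. As $T$ is connected, $x$ is constant. So the chosen cycle contains every vertex.

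It follows that exactly one bijection $x:[n]\to[n]$ satisfies

$$x(n)=n,\qquad x\circ w=c\circ x,\tag{2}$$

namely the one given by $x(w^k(n))=k$ for $1\le k\le n$. Play the game on $T$ with this deal, and record the pairs of numbers exchanged:

$$\psi(T)=\big((a_1\ b_1),\dots,(a_{n-1}\ b_{n-1})\big).$$

By (2), the vertex dealt $k$ ends with $c(k)$, so $\psi(T)\in\mathcal F_n$. Construction (a), applied to $\psi(T)$, replays this game with the same root and the same edges $e_i$. Hence $\phi(\psi(T))=T$.

Conversely, suppose that $\phi(F)=T$. Then $F$ is the record of the game on $T$ for the deal made in (a). That deal satisfies (2), so by uniqueness $F=\psi(T)$. Thus $\psi$ is the inverse of $\phi$. ∎

## 4. An example

Let $n=5$, and let $T$ have $p(1)=p(4)=3$ and $p(2)=p(3)=5$. Then $w$ is the cycle $5\mapsto1\mapsto3\mapsto4\mapsto2\mapsto5$. So the vertices $1,3,4,2,5$ are dealt $1,2,3,4,5$ respectively.

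| step $i$ | edge $e_i$ | numbers exchanged | $D_i$ | numbers then held by vertices $1,\dots,5$ |
|---|---|---|---|---|
| deal | | | | $1,4,2,3,5$ |
| 1 | $\{1,3\}$ | $(1\ 2)$ | $\{1\}$ | $2,4,1,3,5$ |
| 2 | $\{2,5\}$ | $(4\ 5)$ | $\{2\}$ | $2,5,1,3,4$ |
| 3 | $\{3,5\}$ | $(1\ 4)$ | $\{1,3,4\}$ | $2,5,4,3,1$ |
| 4 | $\{4,3\}$ | $(3\ 4)$ | $\{4\}$ | $2,5,3,4,1$ |

The second column is the tree and the third is its factorization. The three vertices of $D_3$ each gain $1$ over the game. Their only exchange with the rest of the tree is at step 3, so the numbers exchanged there must differ by $3$.
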